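\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\ft}{{\mathfrak t}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Maps}{Maps}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[The GKM description of a homogeneous space]{A short proof of the GKM description of a homogeneous space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guillemin, Holm and Zara proved that a homogeneous space $G/K$ of a compact
connected Lie group is a GKM manifold exactly when its Euler characteristic
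is non-zero, and they identified the cohomology ring of its graph with the
Borel ring. We give a short proof that uses neither equivariant formality,
nor localization, nor the Goresky--Kottwitz--MacPherson theorem, nor Borel's
presentation. In each of the rings concerned, $x-\sigma_\alpha x$ is a
multiple of $\alpha$ for every root $\alpha$, and this reduces their
comparison to that of their Weyl group invariants. We also prove the graph
criteria for invariant almost complex and complex structures. The group $K$
may be disconnected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that a torus $T$ acts on a compact connected manifold $M$ of positive
dimension. The action is \emph{GKM} if the fixed point set $M^T$ is finite
and non-empty and the one-dimensional orbits make up a one-dimensional subset
of $M/T$. The orbits of dimension at most one then form a graph $\Gamma$ with
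vertex set $M^T$. Each edge is labelled by a weight of $T$, defined up to
sign, whose kernel is the generic stabilizer along the edge. We use real
coefficients and write $S=H^*(BT)$ for the symmetric algebra of $\ft^*$, with
$\ft^*$ in degree two. The ring $H_T^*(\Gamma)$ consists of the maps
$M^T\to S$ whose values at the ends of each edge are congruent modulo its
label.

From now on $T$ is a maximal torus of a compact connected Lie group $G$, with
Weyl group $W$. For a closed subgroup $K\supset T$ we put $W_K=N_K(T)/T$, and
$p_0$ denotes the identity coset of $G/K$. The main result of Guillemin, Holm
and Zara \cite{GHZ} has two parts.

\begin{theorem}\label{th:gkm}
If $G$ acts transitively on $M$, these conditions are equivalent:
\begin{enumerate}
\item the $T$-action on $M$ is GKM;
\item $\chi(M)\neq0$;
\item $M\simeq G/K$ for some closed subgroup $K\supset T$.
\end{enumerate}
\end{theorem}

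\begin{theorem}\label{th:ring}
Let $M=G/K$ with $K\supset T$. Then $M^T=Wp_0$, and there are isomorphisms of
graded $S$-algebras
$$
H_T^*(M)\xrightarrow{\ i^*\ }H_T^*(\Gamma)
\xleftarrow{\ \kappa\ }S^{W_K}\otimes_{S^W}S,
$$
where $i^*$ is restriction to $M^T$ and $\kappa(f\otimes g)(wp_0)=(wf)\,g$.
\end{theorem}

The proof in \cite{GHZ} starts from the vanishing of $H^{\rm odd}(G/K)$ and
deduces equivariant formality. It then invokes the localization theorem, the
theorem of Goresky, Kottwitz and MacPherson \cite{GKM} (see also \cite{CS}),
and Borel's presentation of $H_T^*(M)$ as a tensor product \cite{Bo}. Later
accounts \cite{GSZ,GZ} also pass through the general GKM theorem. For flag
manifolds one can use Schubert classes instead \cite{Ar,KK}.

We need none of these results. Let $\sigma_\alpha$ be the reflection in the
root $\alpha$. Each of the three rings $N$ in Theorem~\ref{th:ring} carries
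an action of $W$ for which
\begin{equation}\label{eq:D}
(1-\sigma_\alpha)N\subset\alpha N\qquad\text{for every root }\alpha.
\end{equation}
An induction on the degree (Lemma~\ref{lem:key}) shows that it is then enough
to check that $i^*$ and $\kappa$ are bijective on $W$-invariants. In all three
rings the invariants are $S^{W_K}$. Theorem~\ref{th:gkm}, together with the
description of $\Gamma$, comes from the conjugacy of maximal tori and the
Poincar\'e--Hopf theorem. All of this is done in Section~\ref{sec:2}.

The remaining theorems announced in \cite{GHZ} concern \emph{axial
functions}. These are coherent choices $e\mapsto\alpha_e$ of signs for the
labels of the oriented edges (see Section~\ref{ssec:axial}). We prove them in
Sections~\ref{sec:3} and~\ref{sec:4}. In both, $M=G/K$ with $K\supset T$.

\begin{theorem}\label{th:acs}
There is a $G$-invariant almost complex structure on $M$ exactly when there
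is a $W_K$-invariant axial function on $\Gamma$.
\end{theorem}

Given an axial function and a vector $\xi\in\ft$ on which no label vanishes,
direct each edge so that $\alpha_e(\xi)>0$.

\begin{theorem}\label{th:cx}
A $W_K$-invariant axial function is given by the isotropy weights of a
$G$-invariant complex structure exactly when it directs $\Gamma$ without
cycles. In particular, $M$ has a $G$-invariant complex structure exactly when
some such function directs $\Gamma$ without cycles.
\end{theorem}

\noindent{\bf Remarks:}
\begin{enumerate}
\item We do not assume that $G$ is semisimple or simply connected, that $K$
is connected, or that $M$ is orientable.

\item The closest earlier argument is McDaniel's \cite{Mc}. He proves that
$\kappa$ is bijective when $W_K$ is trivial, and extends this to
pseudo-reflection groups. He uses divided differences and elements of least
degree; for injectivity he also uses the Nullstellensatz, Galois theory and
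the freeness of $S$ over $S^W$. He does not reprove the statement about $i^*$.

\item Property \eqref{eq:D} is a weak form of the existence of divided
difference operators. These were constructed on equivariant Chow groups by
Brion \cite{Br}, and on $H_T^*(X)$ by Peterson and by Holm and Sjamaar
\cite{HSj}; for the GKM rings of flag manifolds see \cite{Ar,KK,Ty}. The
induction in Lemma~\ref{lem:key} goes back to Chevalley \cite{Ch}, and the
lemma is an elementary graded relative of the descent theorems of Lonergan
\cite{Lo} and Gannon \cite{Ga}. Generators are also averaged in \cite{GSZ},
under a formality hypothesis. Our contribution is the observation that
\eqref{eq:D}, which takes a few lines to verify, gives injectivity and
surjectivity of both $i^*$ and $\kappa$ at once.

\item The other proofs streamline known ideas. The equivalence of (2) and (3)
in Theorem~\ref{th:gkm} is due to Hopf and Samelson \cite{HSa}, and
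Lemma~\ref{lem:fixed} is a standard conjugacy argument. The use of rank one
subgroups in Section~\ref{sec:2}, of highest weights in Section~\ref{sec:3},
and of a lowest vertex in Section~\ref{sec:4} follows \cite{GHZ}. The sum of
roots in Section~\ref{sec:4} comes from Koszul \cite{Ko} and Borel and
Hirzebruch \cite{BH}.
\end{enumerate}

\section{The graph and the equivariant cohomology of $G/K$}\label{sec:2}

Let $\Delta_G$ be the set of roots of $G$. For $\alpha\in\Delta_G$, let
$\fg_\alpha\subset\fg_\CC$ be the root space and let $H_\alpha\subset T$ be
the kernel of the corresponding character. Let $G_\alpha\subset G$ be the
connected subgroup whose complexified Lie algebra is generated by
$\fg_{\pm\alpha}$. It is a quotient of $SU(2)$, commutes with $H_\alpha$, and
contains a representative of $\sigma_\alpha$.

For a closed subgroup $K\supset T$, with identity component $K^0$ and roots
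$\Delta_K$, put $\Delta_{G,K}=\Delta_G\setminus\Delta_K$. Since the maximal
tori of $K^0$ are conjugate, $K=K^0N_K(T)$.

\subsection{Divisibility and Weyl group invariants}

By an \emph{$(S,W)$-module} we mean a non-negatively graded $S$-module $N$
with a degree-preserving linear action of $W$ such that $w(fx)=(wf)(wx)$.
Morphisms preserve all of this structure. The module $S$ satisfies
\eqref{eq:D}, because $f-\sigma_\alpha f$ vanishes on $\ker\alpha$.

\begin{lemma}\label{lem:key}
Let $N$ and $N'$ be $(S,W)$-modules satisfying \eqref{eq:D}.
\begin{enumerate}
\item[(a)] $N=S\cdot N^W$.
\item[(b)] If $N'$ is torsion-free, a morphism $\varphi:N\to N'$ that is
bijective on $W$-invariants is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The reflections generate $W$, so by \eqref{eq:D} $W$ acts trivially on
$N/\ft^*N$. A homogeneous element therefore differs from its $W$-average by
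an $S$-linear combination of elements of lower degree. Induct on the degree.

(b) By (a), $\varphi$ is onto. Its kernel satisfies \eqref{eq:D}: if
$\varphi(x)=0$ and $x-\sigma_\alpha x=\alpha y$, then $\alpha\varphi(y)=0$,
so $\varphi(y)=0$. The kernel has no non-zero invariants, so it vanishes
by~(a).
\end{proof}

If $X$ is a $G$-manifold, then $H_T^*(X)=H^*(Y/T)$, where $Y=EG\times X$. The
action of $N_G(T)$ on $Y/T$ makes this an $(S,W)$-module.

\begin{lemma}\label{lem:gysin}
For every $G$-manifold $X$, the module $H_T^*(X)$ satisfies \eqref{eq:D}.
\end{lemma}

\begin{proof}
The map $\pi:Y/H_\alpha\to Y/T$ is a principal circle bundle with Euler class
$\pm\alpha$. By the Gysin sequence, $\ker\pi^*=\alpha H_T^*(X)$. The group
$G_\alpha$ acts on $Y/H_\alpha$, and it acts trivially on the cohomology of
this space because it is connected. It contains a representative of
$\sigma_\alpha$, so $\pi^*(x-\sigma_\alpha x)=0$ for all $x$.
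\end{proof}

The only other fact about equivariant cohomology that we need is a textbook
one, going back to \cite{Bo}. It is usually deduced from
$H^{\rm odd}(G/T)=0$. We derive it from the two lemmas, so that no cell
decomposition enters even indirectly.

\begin{proposition}\label{prop:inv}
Let $L$ be a closed subgroup of $G$ containing $T$, and let $X$ be an
$L$-manifold. Then restriction is an isomorphism
$H_L^*(X)\to H_T^*(X)^{W_L}$.
\end{proposition}

\begin{proof}
Put $Y=EG\times X$. The map $Y/T\to Y/N_L(T)$ is a regular covering with
group $W_L$, so $H_T^*(X)^{W_L}=H^*(Y/N_L(T))$. It suffices to show that the
fibre $N_L(T)\backslash L=N_{L^0}(T)\backslash L^0$ of $Y/N_L(T)\to Y/L$ has
the real cohomology of a point. Renaming $L^0$ as $G$, we must show that
$R=H^*(T\backslash G)=H_T^*(G)$ has no non-zero $W$-invariants of positive
degree.

The manifold $T\backslash G$ is orientable of dimension $2m$, where $m$ is
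the number of positive roots. An element $w=nT$ acts on $R^{2m}$ by
$\det w=\det(w|_\ft)$. Indeed, left multiplication by $n$ is homotopic to
conjugation by $n$, which fixes the base point and acts on $\fg/\ft$ with
determinant $\det w$, since $\det\Ad n=1$. Put
$\Alt=|W|^{-1}\sum_w(\det w)\,w$.

Let $x\in R^k$ be invariant and non-zero. By Poincar\'e duality, $xy\neq0$
for some $y\in R^{2m-k}$. Then $x\Alt(y)=\Alt(xy)=xy$, so $\Alt(y)\ne0$. By
Lemmas~\ref{lem:key}(a) and~\ref{lem:gysin}, $y=\sum f_jz_j$ with $f_j\in S$
and $z_j\in R^W$, and so $\Alt(y)=\sum\Alt(f_j)z_j$. Each $\Alt(f_j)$
vanishes on the $m$ root hyperplanes, hence has no terms of degree less than
$2m$. Thus $2m-k\geq2m$, and $k=0$.
\end{proof}

\subsection{The orbits of dimension zero and one}

For a subtorus $H\subset T$, let $Z_H$ be the identity component of its
centralizer in $G$.

\begin{lemma}\label{lem:fixed}
Let $M=G/K$ with $K\supset T$. Then $M^T=Wp_0\simeq W/W_K$, and
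$M^H=Z_H\cdot M^T$ for every subtorus $H\subset T$.
\end{lemma}

\begin{proof}
If $T$ fixes $gp_0$, then $g^{-1}Tg$ is a maximal torus of $K$, so it equals
$kTk^{-1}$ for some $k\in K$. Hence $gp_0=gkp_0$ with $gk\in N_G(T)$.

If $H$ fixes $p$, it lies in a maximal torus $T'$ of the stabilizer $G_p$.
As $G_p$ is conjugate to $K$, both $T$ and $T'$ are maximal tori of $Z_H$.
So $T=zT'z^{-1}$ for some $z\in Z_H$, and $zp\in M^T$. The opposite
inclusions are clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gkm}]
Choose $\zeta\in\ft$ generating a dense subgroup of $T$. The zero set of the
vector field $\zeta_M$ is $M^T$. If (3) fails, this set is empty. Then (1)
fails, and (2) fails by the Poincar\'e--Hopf theorem.

Assume (3). Then $M^T\simeq W/W_K$ is finite and non-empty. The tangent space
at $p\in M^T$ is a sum of root planes, on each of which the linearization of
$\zeta_M$ has determinant $\alpha(\zeta)^2>0$. Hence $\chi(M)=|W/W_K|$, which
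gives (2).

An orbit has dimension at most one exactly when it is fixed by a subtorus $H$
of codimension one. The only roots proportional to a root $\alpha$ are
$\pm\alpha$. So either $Z_H=T$, or $H=H_\alpha^0$ and $Z_H=G_\alpha T$ for
some $\alpha$. By Lemma~\ref{lem:fixed}, the union of these orbits is the
finite union
$$
\bigcup_{\alpha\in\Delta_G,\ p\in M^T}G_\alpha p .
$$
The stabilizer of $p$ in $G_\alpha$ contains the circle $T\cap G_\alpha$, so
it is this circle, its normalizer, or $G_\alpha$. The last case occurs
exactly when $\alpha$ is a root of $G_p$. In the other two, $G_\alpha p$ is
$S^2$ or $\RR P^2$, and $T=H_\alpha(T\cap G_\alpha)$ rotates it about the axis
through $p$, with an interval as orbit space. At least one such surface
occurs, since $\dim M>0$. This gives (1).
\end{proof}

The proof also exhibits $\Gamma$. The surface $G_\alpha p$ has fixed points
$p$ and $\sigma_\alpha p$ and generic stabilizer $H_\alpha$. Distinct
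surfaces meet only in $M^T$, because $H_\alpha H_\beta=T$ for
$\beta\neq\pm\alpha$. The roots of $G_{wp_0}$ are $w\Delta_K$. We have shown:

\begin{theorem}\label{th:graph}
The vertex set of $\Gamma$ is $W/W_K$. The oriented edges issuing from
$p=wp_0$ are the pairs $(p,\pm\alpha)$ with $\alpha=w\beta$ and
$\beta\in\Delta_{G,K}$. Such an edge has label $\pm\alpha$ and stabilizer
$H_\alpha$, and it ends at $\sigma_\alpha p=w\sigma_\beta p_0$.
\end{theorem}

A projective plane contains only one fixed point. We count it as an edge from
that point to itself, equal to its own reverse.

\subsection{The cohomology ring of the graph}

Let $F=H_T^*(M^T)=\Maps(M^T,S)$. This is a torsion-free $(S,W)$-module, with
$(wf)(p)=w\bigl(f(w^{-1}p)\bigr)$. Since $M^T\simeq W/W_K$, evaluation at
$p_0$ is an isomorphism
\begin{equation}\label{eq:ev}
F^W\simeq S^{W_K}.
\end{equation}
If $(p,\pm\alpha)$ is not an edge, then $\sigma_\alpha p=p$. So by
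Theorem~\ref{th:graph}, $f\in F$ lies in $H_T^*(\Gamma)$ exactly when
\begin{equation}\label{eq:cong}
f(p)-f(\sigma_\alpha p)\in\alpha S
\qquad\text{for all }p\in M^T,\ \alpha\in\Delta_G.
\end{equation}
Because $\sigma_\alpha$ acts trivially on $S/\alpha S$, this can be rewritten
as
\begin{equation}\label{eq:ring}
H_T^*(\Gamma)=\{f\in F\;;\;(1-\sigma_\alpha)f\in\alpha F
\text{ for all }\alpha\in\Delta_G\}.
\end{equation}

\begin{lemma}\label{lem:graph}
$H_T^*(\Gamma)$ is the largest $(S,W)$-submodule of $F$ that satisfies
\eqref{eq:D}. It contains $F^W$.
\end{lemma}

\begin{proof}
By \eqref{eq:ring}, it is an $(S,W)$-submodule containing $F^W$ and every
submodule that satisfies \eqref{eq:D}. Let $f\in H_T^*(\Gamma)$ and write
$f-\sigma_\alpha f=\alpha g$ with $g\in F$. We must show that
$g\in H_T^*(\Gamma)$. The condition for the roots $\pm\alpha$ holds because
$\sigma_\alpha g=g$. For any other root $\beta$, the element
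$\alpha g\in H_T^*(\Gamma)$ satisfies the congruences \eqref{eq:cong} for
$\beta$. So does $g$, since $\alpha$ and $\beta$ are coprime in $S$.
\end{proof}

\subsection{Comparison of the three rings}

\begin{proof}[Proof of Theorem~\ref{th:ring}]
Let $S$ and $W$ act on $B=S^{W_K}\otimes_{S^W}S$ through the second factor.
The formula for $\kappa$ is well defined, and $\kappa:B\to F$ and
$i^*:H_T^*(M)\to F$ are morphisms of algebras and of $(S,W)$-modules. The
module $B$ satisfies \eqref{eq:D} because $S$ does, and $H_T^*(M)$ satisfies
it by Lemma~\ref{lem:gysin}. Their images then satisfy it too, so by
Lemma~\ref{lem:graph} both maps land in $H_T^*(\Gamma)$. By
Lemma~\ref{lem:key}(b) and \eqref{eq:ev}, it remains to see that each map,
followed by evaluation at $p_0$, takes the invariants bijectively onto
$S^{W_K}$.

Averaging gives $B^W=S^{W_K}\otimes1$, and $\kappa(f\otimes1)(p_0)=f$. For
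$i^*$, the map in question is the composite
$$
H_T^*(M)^W\simeq H_G^*(G/K)=H_K^*(p_0)\simeq S^{W_K},
$$
in which both isomorphisms are given by Proposition~\ref{prop:inv}.
\end{proof}

In particular, $(i^*)^{-1}\kappa$ sends $f\otimes g$ to $g$ times the class
in $H_G^*(M)$ corresponding to $f$. This is Borel's map, so Borel's
presentation has been proved along the way.

\section{Axial functions and almost complex structures}\label{sec:3}

For the rest of the paper $M=G/K$ with $K\supset T$. We identify $\ft$ with
$\ft^*$ by means of an invariant inner product on $\fg$.

\subsection{Invariant axial functions}\label{ssec:axial}

The group $W$ acts on oriented edges by $w(p,\pm\alpha)=(wp,\pm w\alpha)$.
If $e=(p,\pm\alpha)$ and $e'$ both issue from $p$, put
$\theta_ee'=\sigma_\alpha e'$; this is the connection of \cite{GHZ}. The
reverse of $e$ is $\bar e=\theta_ee$. An \emph{axial function} selects one of
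the two roots labelling each oriented edge $e$, denoted $\alpha_e$, so that
\begin{equation}\label{eq:axial}
\alpha_{\bar e}=-\alpha_e,\qquad
\alpha_{\theta_ee'}-\alpha_{e'}\in\RR\,\alpha_e .
\end{equation}
(The labels at a vertex are automatically pairwise independent.) It is
\emph{$W_K$-invariant} if $\alpha_{ue}=u\alpha_e$ for all $u\in W_K$. An
\emph{invariant half} is a $W_K$-stable subset $\Delta_0\subset\Delta_{G,K}$
containing exactly one root of each pair $\pm\beta$.

\begin{lemma}\label{lem:half}
The $W_K$-invariant axial functions correspond bijectively to the invariant
halves $\Delta_0$, the roots selected at $wp_0$ being $w\Delta_0$.
\end{lemma}

\begin{proof}
For any selection of signs,
$\alpha_{\theta_ee'}=\pm\sigma_{\alpha_e}\alpha_{e'}$. The conditions
\eqref{eq:axial} say that the sign is always $+$: for $e'=e$ this is the
first condition, and for $e'\neq e$ it is the second, since
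$2\alpha_{e'}\notin\RR\alpha_e$. Writing $\Delta(p)$ for the set of roots
selected at $p$, we can thus restate \eqref{eq:axial} as
\begin{equation}\label{eq:transport}
\Delta(\sigma_\alpha p)=\sigma_\alpha\Delta(p)
\qquad\text{for every edge }(p,\pm\alpha).
\end{equation}
So an invariant half defines an invariant axial function by
$\Delta(wp_0)=w\Delta_0$. Conversely, for an invariant axial function,
$\Delta_0=\Delta(p_0)$ is an invariant half. The identity
$\Delta(wp_0)=w\Delta_0$ passes from $w$ to $w\sigma_\beta$, by
\eqref{eq:transport} if $\beta\in\Delta_{G,K}$ and because
$\sigma_\beta\in W_K$ otherwise. Hence it holds for all $w$.
\end{proof}

\subsection{Existence of almost complex structures}

Put $\fm=\fg_\CC/\fk_\CC=\bigoplus_{\beta\in\Delta_{G,K}}\fg_\beta$. Taking
the $i$-eigenspace at $p_0$ identifies the invariant almost complex
structures on $M$ with the $K$-submodules $U$ such that
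$\fm=U\oplus\overline U$.

We use one fact from highest weight theory \cite[Chapter~V]{Kn}: in an
irreducible representation of a compact connected Lie group, the weights of
greatest length form a single orbit of the Weyl group.

\begin{proof}[Proof of Theorem~\ref{th:acs}]
The weights of such a $U$ form an invariant half. By Lemma~\ref{lem:half}, it
remains to construct some $U$ from an invariant half $\Delta_0$.

The weights of $\fm$ have multiplicity one, so $\fm$ is the direct sum of its
irreducible $K^0$-submodules $V$. The longest weights of $V$ lie in one
$W_K$-orbit. Hence they all belong to $\Delta_0$ or all belong to
$-\Delta_0$; call $V$ positive in the first case. Exactly one of $V$ and
$\overline V$ is positive, as their weights are opposite. The group $N_K(T)$
preserves lengths and $\Delta_0$, so it permutes the positive summands. Their
sum $U$ is therefore stable under $K=K^0N_K(T)$, and
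$\fm=U\oplus\overline U$.
\end{proof}

\section{Morse functions and complex structures}\label{sec:4}

\subsection{Integrability}

We recall the standard criterion \cite[Chapter~X, \S6]{KN}: the almost
complex structure defined by $U$ is integrable exactly when the preimage of
$U$ in $\fg_\CC$ is a subalgebra. Theorem~\ref{th:cx} is the equivalence of
(1) and (3) in the next statement.

\begin{theorem}\label{th:cycles}
Let $\Delta_0$ be an invariant half, and direct $\Gamma$ using its axial
function and a vector $\xi\in\ft$ on which no label vanishes. These
conditions are equivalent:
\begin{enumerate}
\item $\Gamma$ has no directed cycle;
\item some $W_K$-fixed $\eta\in\ft$ has $\langle\eta,\beta\rangle>0$ for all
$\beta\in\Delta_0$;
\item $\Delta_0$ is the set of weights at $p_0$ of an invariant complex
structure.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). A finite directed graph without cycles has a vertex
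$wp_0$ with no incoming edge. Then $w^{-1}\xi$ is positive on $\Delta_0$, and
so is its average $\eta$ over $W_K$.

(2)$\Rightarrow$(1). Put $h(wp_0)=-\langle w\eta,\xi\rangle$. If $e$ issues
from $wp_0$ and $\alpha_e=w\beta$ with $\beta\in\Delta_0$, then
\begin{equation}\label{eq:morse}
h(w\sigma_\beta p_0)-h(wp_0)
=\frac{2\langle\eta,\beta\rangle}{\langle\beta,\beta\rangle}\,\alpha_e(\xi).
\end{equation}
So $h$ increases strictly along directed edges; that is, it is a Morse
function on $\Gamma$ in the sense of \cite{GHZ}.

(2)$\Rightarrow$(3). Being fixed by $W_K$, the vector $\eta$ is orthogonal to
$\Delta_K$. Hence $\Delta_K$ and $\Delta_0$ consist of the roots that are
zero and positive on $\eta$, respectively. So $\fk$ is the centralizer of
$\eta$ in $\fg$, and $K=K^0N_K(T)$ fixes $\eta$. The sum $\fq$ of the
eigenspaces of $-i\ad\eta$ with non-negative eigenvalue is then a $K$-stable
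subalgebra of $\fg_\CC$. Take $U=\fq/\fk_\CC$.

(3)$\Rightarrow$(2). Let $P=\Delta_K\cup\Delta_0$, and let
$\eta=\sum_{\alpha\in P}\alpha$, which is fixed by $W_K$. By integrability, a
root that is a sum of two elements of $P$ lies in $P$. Fix
$\beta\in\Delta_0$, and note that $-\beta\notin P$. If $\alpha\in P$ and
$\langle\alpha,\beta\rangle<0$, the string of roots
$\alpha,\alpha+\beta,\dots,\sigma_\beta\alpha$ therefore lies in $P$. So in
the sum $\sum_{\alpha\in P}\langle\alpha,\beta\rangle$, each negative term
cancels against the term indexed by $\sigma_\beta\alpha$. The term indexed by
$\beta$ is not cancelled. Thus $\langle\eta,\beta\rangle>0$.
\end{proof}

\subsection{Adjoint orbits and Betti numbers}

Suppose that the conditions of Theorem~\ref{th:cycles} hold. The stabilizer
of $\eta$ in $G$ is the centralizer of a torus, hence connected. It contains
$K$ and has Lie algebra $\fk$, so it equals $K$. Thus $M$ is the adjoint
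orbit of $\eta$.

The count of Betti numbers in \cite{GHZ} now follows by Bott's argument
\cite{Bt}. Extend $h$ to the height function $x\mapsto-\langle x,\xi\rangle$
on the orbit. Its critical set is $\{x\,;\,[x,\xi]=0\}=M^H$, where $H$ is the
closure of $\exp\RR\xi$. The points of $M^T$ are isolated in $M^H$, since no
label vanishes on $\xi$, so $M^H=M^T$ by Lemma~\ref{lem:fixed}. The Hessian
at $p\in M^T$ is $T$-invariant. It therefore splits over the pairwise
inequivalent planes tangent to the round spheres $G_\alpha p$, and on each of
these spheres $h$ is a non-constant height function by \eqref{eq:morse}. So
$p$ is non-degenerate, and its index is twice the number of edges directed
into $p$. As all indices are even, $H^{\rm odd}(M)=0$ and $\dim H^{2k}(M)$ is
the number of vertices with $k$ incoming edges.

\section{Examples}

\subsection{A disconnected stabilizer}

Let $G=SO(2n+1)$ and $S=\RR[x_1,\dots,x_n]$. For $K=SO(2n)$ we get $S^{2n}$.
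Its graph has two vertices and $n$ edges, labelled $\pm x_1,\dots,\pm x_n$.
With $c=x_1\cdots x_n$, the ring $H_T^*(\Gamma)$ consists of the pairs
$(f,g)$ with $f-g\in cS$. It is generated over $S$ by the $W$-invariant
elements $(1,1)$ and $(c,-c)=\kappa(c\otimes1)$, as Lemma~\ref{lem:key}
predicts.

For $K=S(O(2n)\times O(1))$ we get the non-orientable manifold $\RR P^{2n}$.
There is one vertex, the $n$ edges come from projective planes, and $W_K=W$.
All three rings in Theorem~\ref{th:ring} equal $S$.

\subsection{An axial function that is not realized}

Let $M=Sp(2)/U(2)$. Here $\Delta_{G,K}=\pm\{2x_1,\,2x_2,\,x_1+x_2\}$ and
$W_K$ exchanges $x_1$ and $x_2$, so there are four invariant halves. But
$\fm$ is the sum of the irreducible module $\operatorname{Sym}^2\CC^2$ and
its dual, so there are only two invariant almost complex structures. The half
$$
\Delta_0=\{2x_1,\ 2x_2,\ -x_1-x_2\}
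$$
belongs to neither. Thus an invariant structure cannot always be defined root
by root from a given half. This is why the proof of Theorem~\ref{th:acs}
reads the sign only on the longest weights. Since
$2x_1+2x_2+2(-x_1-x_2)=0$, condition (2) of Theorem~\ref{th:cycles} fails for
this half, and its axial function produces a directed cycle for every $\xi$.

\end{document}
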